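# A replica theory of quantum glasses beyond the semiclassical expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the ideal glass transition of a quantum liquid in a regime where no expansion in $\hbar$ applies. We first observe that replicas are coupled only through the centroids of their imaginary time paths. This removes the spurious kinetic term of the semiclassical theory of glassy Helium 4, and reveals a missing negative contribution to its first quantum correction. We then analyze the replica theory of quantum hard spheres in large dimension and obtain the Kauzmann line in closed form. The logarithm of the ratio of the classical and quantum Kauzmann densities grows as $\hbar^{2/3}$. Within the same theory, we prove the conjecture of Winer et al. that a glass forms at every density on cooling. We find the asymptotic onset line, which is a first order transition where the paths collapse. Bose exchange is shown to be negligible along these lines.

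## 1 Introduction

Torsional oscillator experiments on solid Helium 4 [1] drew attention to a basic question: how does a glass transition change when zero point motion is large? Mode-Coupling Theory [2] and lattice models [3] indicate that quantum fluctuations can help the glass to form.

Biroli and Zamponi [4] made this effect quantitative. They extended the replica method [5,6] to quantum particles and computed the complexity, or configurational entropy, to order $\hbar^2$. They named three obstacles to going further: the replica coupling is nonlocal in imaginary time, a spurious kinetic energy appears in the complexity at higher orders, and exchange is left out. The complexity of quantum liquids has since been studied by ring polymer simulations [7].

The closest analytical progress concerns large dimension $d$, where the classical theory is solvable [8]. Winer, Baldwin, Barney, Galitski and Swingle [9] derived the replicated free energy of distinguishable quantum hard spheres. They located the dynamical transition analytically at high temperature and numerically at lower temperature. Their data suggested that a glass forms at any density if the temperature is low enough. They left the Kauzmann transition, where the complexity vanishes, for future work.

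Our purpose is to solve this theory in the strongly quantum regime. We determine the Kauzmann line, prove the conjecture of [9] with a sharp asymptotic law, and control exchange.

In section 2 we set up the method and correct the formula of [4]. Section 3 contains the strongly quantum computation, whose outcome is collected in section 3.7. In section 4 we speculate on the zero temperature phase diagram, and in section 5 we examine our assumptions.

## 2 The quantum replica method

We consider $N$ particles of mass $M$ with energy $V=\sum_{i<j}v(x_i-x_j)$, and set $k_B=1$ and $\Lambda=\hbar\sqrt{2\pi/MT}$. Exchange is postponed to section 3.6.

### 2.1 Coupling through the centroids

The nonlocal coupling found in [4] has the form

$$
\frac1{\beta^2}\int_0^\beta\!\!\int_0^\beta d\tau\,d\tau'\,[x^a(\tau)-x^{a'}(\tau')]^2=(c^a-c^{a'})^2+r_a^2+r_{a'}^2 ,
$$

where $c^a$ is the centroid of the path in replica $a$ and $r_a$ is its gyration radius. The last two terms act on single replicas and drop out when the coupling is sent to zero. Only centroids are therefore coupled. This is the counterpart of the time independence of replica overlaps, known in quantum spin glasses [10] and used in [9].

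Integrating out the other modes gives a classical system whose energy is the centroid potential $W(c)$ [11]. For a number of replicas $m\to1$, each replica follows the exact quantum Gibbs measure. The liquid and its glassy states thus have the same kinetic energy at every order in $\hbar$. The first order small cage expansion of [6], applied to $W$, gives the equilibrium complexity

$$
\Sigma_{\rm eq}=s_W-\frac d2\log\frac{2\pi eT}{\kappa_W},\qquad \kappa_W=\frac{\langle\nabla^2W\rangle}{Nd}. \tag{1}
$$

Here $s_W$ is the entropy per particle of the centroid distribution, including the factor $1/N!$. No kinetic term is left.

### 2.2 The term of order $\hbar^2$

For a smooth potential, $W=V+(\Lambda^2/24\pi)U+O(\hbar^4)$ with $U=\sum_{i<j}\nabla^2v$ [11]. Define the classical averages

$$
u=\langle U\rangle/N,\qquad u_2=\Big\langle\sum_{i<j}\nabla^4v\Big\rangle/N,\qquad \chi=\mathrm{Var}(U)/N .
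$$

Linear response gives $\delta s_W=-(\Lambda^2/24\pi)\,\partial_Tu$ and $\delta\kappa_W=(\Lambda^2/12\pi d)(u_2-\beta\chi)$. Hence

$$
\delta\Sigma_{\rm eq}=\frac{\Lambda^2}{48\pi}\left[d\,\frac{u_2-\beta\chi}{u}-2\,\partial_Tu\right]. \tag{2}
$$

The formula of [4] is Eq. (2) without $\beta\chi$. The difference comes from their expression $\delta g=(\Lambda^2/24\pi)\nabla^2g$ for the pair correlation, which omits the change of the statistical weight. This can be checked at low density. The Wigner–Kirkwood correction is $(\Lambda^2/24\pi)e^{-\beta v}(\beta^2|\nabla v|^2-2\beta\nabla^2v)$, while their expression contains only half of the last term.

Since $u=\beta\langle|\nabla V|^2\rangle/2N>0$, the missing contribution is negative. At this order it raises the Kauzmann temperature of Helium 4 above the estimate of [4].

### 2.3 The free energy of hard spheres in large dimension

We turn to spheres of diameter $\sigma$, and call $\varphi$ the packing fraction multiplied by $2^d/d$. The strength of quantum fluctuations is

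$$
b=\frac{T_0}{T}=\frac1{4\pi}\Big(\frac{d\Lambda}{\sigma}\Big)^2,\qquad T_0=\frac{\hbar^2d^2}{2M\sigma^2}.
$$

Imaginary time $t$ runs on a circle of length $b$, and displacements are measured in units of $\sigma/d$. Mode $n\ge1$ of a path has frequency $\omega_n=2\pi n/b$, and its variance is $g_n$ times that of a free particle. The relative displacement of two paths along the line joining them is the Gaussian process

$$
Y(t)=\sum_n\sqrt{2G_n}\,(a_n\cos\omega_nt+a_n'\sin\omega_nt),\qquad G_n=\frac{4g_n}{b\,\omega_n^2},
$$

where $a_n,a_n'$ are independent standard Gaussians. We set

$$
G=\sum_nG_n,\qquad \xi=\max_tY(t)-G,\qquad H=\mathbb E\,e^{\xi},\qquad S=\sum_n(g_n-1-\log g_n).
$$

The quantity $H$ is the factor by which quantum fluctuations enlarge the excluded volume. In probability theory it is known as the Wills functional [12].

Let $A$ be the variance of a centroid in its cage, and let $\zeta_A$ be an independent Gaussian of mean $-A$ and variance $2A$. Two molecules at distance $\sigma(1+x/d)$ avoid overlap in a given replica with probability $q_A(x)=\mathbb P(\xi+\zeta_A<x)$. The replicated free energy of [9], whose $A$ and $G$ are twice ours, reads with the free path normalization restored

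$$
-\frac{\beta\Phi(m)}d=\frac12\log\frac{dm}A+m\Big[\frac12\log\frac{eA}{2b}-S\Big]-\frac\varphi2\int dx\,e^x\,(1-q_A^m). \tag{3}
$$

At $m=1$ the cage size drops out, and the $g_n$ minimize the excess free energy of the liquid,

$$
J(b,\varphi)=\min_g\Big\{S+\frac\varphi2H\Big\}. \tag{4}
$$

The term linear in $m$, which contains the kinetic energy, cancels from $\Sigma=m^2\partial_m(\beta\Phi/m)$. We obtain

$$
\Sigma_{\rm eq}=\frac d2\,[\log d-1-\Gamma_*], \tag{5}
$$

where $\Gamma_*$ is the highest local maximum of

$$
\Gamma(A)=\log A+\varphi I(A),\qquad I(A)=\int dx\,e^x(1-q_A+q_A\log q_A).
$$

Glassy states exist when $\Gamma$ has a stationary point, which is the criterion of [9]. Classically $\xi=0$, and $\Sigma_{\rm eq}$ vanishes at $\varphi\simeq\log d$ [8].

## 3 The strongly quantum regime

We now let $b\to\infty$ and write $L=\log b$. We assume nothing about the shape of the minimizer of (4).

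### 3.1 Basic estimates

*Monotonicity.* For independent $Y_1$ and $Y_2$,

$$
H[Y_1]\le H[Y_1+Y_2]\le H[Y_1]\,H[Y_2]. \tag{6}
$$

For the lower bound, evaluate $Y_2$ at the maximizer of $Y_1$ and use $\mathbb E e^{Y_2(t)-G_2}=1$. The upper bound is the subadditivity of the maximum.

Thus $H$ increases with each $g_n$, and we may restrict to $g_n\le1$. On this set, which is compact in the product topology, $H$ is continuous and $S$ is lower semicontinuous. Minimizers therefore exist.

*Upper bounds on $H$.* Let $R(t)$ be the covariance of $Y$, and define

$$
\Delta(t)=4G-2R(t),\qquad Z(t)=Y(t)-Y(0)-\Delta(t)/2 .
$$

Weighting the measure by $e^{Y(0)-G}$ shifts $Y$ by $R$, so $H=\mathbb E\max e^Z$. For $g_n=1$, the process $Y(t)-Y(0)$ is twice a Brownian bridge. Adding an independent linear term turns it into twice a Brownian motion $B$. The argument for (6) and the reflection principle give, for every $b>0$,

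$$
H\le\mathbb E\max_{0\le t\le b}e^{2B(t)-2t}=(2+2b)\,\mathcal N(\sqrt b)+\sqrt{2b/\pi}\,e^{-b/2}\le2+2b, \tag{7}
$$

where $\mathcal N$ is the normal distribution function. The middle expression is $1+O(\sqrt b)$ for small $b$.

The process $aY$ has the same $g_n$ on a circle of length $a^2b$. For $a\ge1$, Jensen's inequality and (7) then give $\log H\le(a-1)G+a^{-1}\log(2+2a^2b)$. If $G\le\bar G$ with $L^{-2}\le\bar G\le L$, the choice $a=\sqrt{L/\bar G}$ yields

$$
\log H\le2\sqrt{\bar GL}-\bar G+O\big(\sqrt{\bar G/L}\,\log L\big). \tag{8}
$$

Our trial paths are harmonic. Comparing sums with integrals,

$$
g_n=\frac{\omega_n^2}{\omega_n^2+\bar G^{-2}}\quad\Longrightarrow\quad G\le\bar G,\qquad S\le\frac b{4\bar G}. \tag{9}
$$

*The cost of confinement.* We call the modes $n>b/L^3$ fast, and denote their contributions by $Y_F$ and $G_F$. Sum the inequality $g-1-\log g+zg\ge\log(1+z)$ over these modes, with $z=(\bar G\omega_n)^{-2}$ and $L^{-2}\le\bar G\le L^2$. Since $\int_0^\infty\log(1+\omega^{-2})\,d\omega=\pi$, we find

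$$
S+\frac{bG_F}{4\bar G^2}\ge(1-o(1))\frac b{2\bar G}.
$$

Therefore

$$
G_F\le\bar G\quad\Longrightarrow\quad S\ge(1-o(1))\frac b{4\bar G}. \tag{10}
$$

*A lower bound on the maximum.* For a process containing only modes $n>n_*$, Parseval's identity and $G_n\le b/\pi^2n^2$ give

$$
\int R(t)^2\,dt=2b\sum_nG_n^2\le(b/n_*)^3. \tag{11}
$$

For $Y_F$, the set where $R>L^{-3}$ thus has measure at most $L^{15}$. In any set $\mathcal T$ of measure at least $b/L^3$, we can successively pick $k\ge b/L^{18}$ times whose mutual covariances are at most $L^{-3}$.

By Slepian's inequality [13], the maximum over these times is stochastically larger than

$$
\sqrt{2G_F-L^{-3}}\,\max_{i\le k}N_i+L^{-3/2}N_0 ,
$$

with independent standard Gaussians $N_i$. The Gaussian tail shows that $\max N_i<\sqrt{2L}-\sqrt2$ has probability at most $\exp(-e^{\sqrt L})$. The last term is below $-L^{-1/4}$ with probability at most $\exp(-L^{5/2}/2)$. Hence, if $G_F\ge L^{-2}$,

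$$
\max_{\mathcal T}Y_F\ge(1-o(1))\,2\sqrt{G_FL}-o(1)\quad\text{with probability at least }1-e^{-L^2}. \tag{12}
$$

*The cage.* Expanding in $1-q$ gives

$$
\tfrac12(1-q)^2\le1-q+q\log q\le(1-q)^2 .
$$

In particular $I\le H$. Moreover $\int e^x(1-q_A)^2dx$ is the mean of the smaller of two independent copies of $e^{\xi+\zeta_A}$. Bounding this minimum by the geometric mean,

$$
I(A)\le e^{-(A+G)/2}H[Y/2]^2\le(2+b)^2e^{-(A+G)/2}. \tag{13}
$$

The function $q_A$ obeys $\partial_Aq=q''+q'$, so $-I'(A)=\int e^xq'^2/q\,dx$. This integral decreases with $A$, because $q'^2/q$ is jointly convex in $(q,q')$ and the evolution preserves the measure $e^xdx$. A stationary point of $\Gamma$ must then satisfy

$$
1=-\varphi AI'(A)\le\min\{\varphi I(0),\,2\varphi I(A/2)\}. \tag{14}
$$

For $\varphi\le b^2$, Eqs. (13) and (14) confine stationary points to $A=O(L)$. We also have $\Gamma(10L)=O(\log L)$, and $\Gamma\to-\infty$ as $A\to0$. Consequently, if $\Gamma(A_1)\gg\log L$ for some $A_1\le1$, glassy states exist and

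$$
\Gamma(A_1)\le\Gamma_*\le\varphi H+O(\log L). \tag{15}
$$

### 3.2 Extended paths

We now show that a slightly too large path excludes as much volume as a free one. Precisely, there is an absolute constant $\eta>0$ with the following property. Let $G_1$ be the contribution to $G$ of the modes $n>b^{1-\eta}$. Then, for any fixed $\delta>0$,

$$
S\le b/L\ \text{ and }\ G_1\ge(1+\delta)L\quad\Longrightarrow\quad H\ge(2-o(1))\,b. \tag{16}
$$

By (6) we may delete the other modes, so that $G=G_1$. We take $|t|\le b/2$ and start from

$$
\Delta(t)=16\sum_n\frac{g_n(1-\cos\omega_nt)}{b\,\omega_n^2},\qquad \sum_n(1-g_n)^2\le2S\le\frac{2b}L ,
$$

where both sums run over the retained modes. Keep only the terms with $\omega_n>\Omega$, where $\Omega\ge1/L$. We bound the cosine sum by Abel summation and the effect of $1-g_n$ by the Cauchy–Schwarz inequality. This gives

$$
\Delta(t)\ge\frac1\Omega\Big[\frac{16}7-\frac8{\Omega|t|}-\frac C{\sqrt{L\Omega}}\Big],
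$$

with an absolute constant $C$. Taking $\Omega$ to be a large constant divided by $\min(|t|,L)$, we get

$$
\Delta(t)\ge c\min(|t|,L)
$$

for an absolute constant $c\in(0,1)$. We fix $\eta=c/32$.

The same Cauchy–Schwarz bound shows that $\Delta(t)\to4|t|$ at fixed $t$. The inequality $\Delta(t)\le4|t|$ ensures tightness. On bounded intervals, $Z$ therefore converges in law to $Z_\infty=2B(t)-2|t|$, with $B$ a two-sided Brownian motion.

Following Dieker and Yakir [14], we multiply and divide $e^\xi$ by $\int e^{Y-G}dt$. Stationarity and the change of measure of section 3.1 give

$$
\frac Hb=\mathbb E\,\frac1D,\qquad D=\frac{\int e^Zdt}{\max e^Z}.
$$

Let $D_K$ be the same ratio restricted to $|t|\le K$. Let $\mathcal B$ be the set where $R>1$, whose measure is at most $b^{3\eta}$ by (11). Since $Z(0)=0$,

$$
D\le D_K+\int_{\mathcal B,\,|t|>K}\min(1,e^Z)\,dt+\int_{\mathcal B^c}e^Zdt .
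$$

We have $\mathbb E\min(1,e^Z)\le\mathbb Ee^{Z/2}=e^{-\Delta/8}$. The mean of the second term is therefore $O(e^{-cK/8})+b^{3\eta-c/8}$.

The third term is at most $e^{1-Y(0)-G}\int e^{Y-G}dt$. The integral has mean $b$ and $Y(0)$ is of order $\sqrt G$. Since $G\ge(1+\delta)L$, this term tends to zero in probability.

Sending $b\to\infty$ and then $K\to\infty$, Fatou's lemma gives

$$
\liminf\frac Hb\ge\mathbb E\,\frac{\max e^{Z_\infty}}{\int e^{Z_\infty}dt}=2 .
$$

The last equality is the result of [14] that, for $\sqrt2B(t)-|t|$, this expectation equals the Brownian Pickands constant, which is 1. Our process runs twice as fast. This proves (16).

### 3.3 Slow modes

Slow modes cost little in $S$, but by (13) they could destroy the cage. We need to show that they also increase $H$.

Split the modes as $Y=Y_1+Y_2$, with all fast modes in $Y_1$. Suppose $G_2\ge\gamma$, where $\gamma$ is either a positive constant or $\delta L$. By (6) we may scale $Y_2$ down until $G_2=\gamma$. Put $X=Y_1-G_1$, and let $t_*$ maximize $X$.

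Consider the set $\mathcal T=\{t:Y_2(t)\ge-\gamma\}$, which is independent of $Y_1$. Since $\int Y_2\,dt=0$, its measure is at least $b\gamma/(\gamma+\max Y_2)$. By (7) and Markov's inequality, $\max Y_2>L^2$ has probability at most $(2+2b)e^{\gamma-L^2}$. Outside this event, (12) applies to $\mathcal T$. Let $t'$ maximize $Y_F$ on $\mathcal T$.

We can write

$$
H[Y]-H[Y_1]=e^{-\gamma}\,\mathbb E\big[e^{\max(X+Y_2)}-e^{X(t_*)+Y_2(t_*)}\big],
$$

and the integrand is nonnegative. We keep only the event $Y_2(t_*)\le-2\gamma$, which is independent of $Y_1$ and has probability $p=\mathcal N(-\sqrt{2\gamma})$. On it we bound the maximum by its value at $t'$. If $\mathbb P(X(t')<x_0)\le p_0$, this gives

$$
H[Y]-H[Y_1]\ge e^{-2\gamma}\big[(p-p_0)\,e^{x_0}-p\,e^{-\gamma}H[Y_1]\big]. \tag{17}
$$

### 3.4 High density

Suppose that $\varphi/(bL)\to y\in(0,\infty)$. The strictly convex function $h^{-2}+ye^h/2$ has its minimum at the positive solution of

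$$
h^3e^h=4/y .
$$

The trial paths (9) with $\bar G=h^2/4L$, together with (8), give

$$
J\le bL\,[\,h^{-2}+ye^h/2+o(1)\,]. \tag{18}
$$

A minimizer therefore has $S=O(bL)$ and $H=O(1)$. By (10), $LG_F$ is bounded away from zero. It is also bounded above. Otherwise we could scale $Y_F$ down to $G_F=K/L$, and (6) and (12) would give $H\ge e^{2\sqrt K}-o(1)$ for every $K$.

Set $h'=2\sqrt{G_FL}$. Equations (10) and (12) give

$$
S\ge(1-o(1))\,bL/h'^2,\qquad H\ge H[Y_F]\ge e^{h'}-o(1).
$$

Comparison with (18) forces $h'\to h$, and forces both $H$ and $H[Y_F]$ to converge to $e^h$.

If $G-G_F$ stayed above a constant $\gamma$, we could use (17) with $Y_1=Y_F$, $x_0=h-o(1)$ and $p_0=o(1)$. It would give

$$
H-H[Y_F]\ge p\,e^{h-2\gamma}(1-e^{-\gamma})-o(1),
$$

a contradiction. Thus $G\to0$.

Evaluating $Y$ at the maximizer of $Y_F$ now shows that $\xi\ge h-o(1)$ with probability tending to one. For $A=1/L$, it follows that $q_A(x)\to0$ at every $x<h$. By Fatou's lemma and $I\le H$, we get $I(1/L)\to e^h$. Equation (15) yields

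$$
\Gamma_*=(1+o(1))\,\varphi\,e^h. \tag{19}
$$

### 3.5 Low density

Suppose now that $\varphi$ is bounded above by a constant. Free paths give $J\le\varphi(b+1)$. The trial paths with $\bar G=(1-\delta)L$ have $\varphi H=o(b/L)$ by (8). Since $\delta$ is arbitrary,

$$
J\le(1+o(1))\,b\,\min\{\varphi,\,1/4L\}. \tag{20}
$$

By (10), every minimizer has $G_F\ge(1-o(1))L$. Define $Y_1$ and $G_1$ from the modes $n>b^{1-\eta}$, as in section 3.2. Passing to a subsequence, $G_1/L$ has a limit in $[1,\infty]$. There are two cases.

*The limit exceeds one: extended paths.* Equations (7) and (16) give $H=(2+o(1))b$. Comparison with (20) shows that $\varphi\le(1+o(1))/4L$ and $S=o(b/L)$. Then (10) implies $G/L\to\infty$, and (13) gives $\varphi I(0)\to0$. By (14), there are no glassy states.

*The limit equals one: compact paths.* Equation (10) gives $S\ge(1-o(1))b/4L$. Comparison with (20) shows that $\varphi\ge(1-o(1))/4L$ and $\varphi H=o(b/L)$. In particular $H=o(b)$.

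We claim that the remaining modes have $G_2=o(L)$. Suppose instead that $G_2\ge\gamma=\delta L$, with $0<\delta<\eta/4$. In the notation of section 3.3, $(Y_1-Y_F)(t')$ is Gaussian with variance $2(G_1-G_F)=o(L)$. By (12), we can take $x_0=(1-\delta/2)L$ with $p_0$ smaller than any power of $1/b$. Since $p=b^{-\delta+o(1)}$, Eq. (17) gives

$$
H-H[Y_1]\ge b^{1-4\delta}.
$$

Now multiply $g_n$ by $b^{-7}$ for every $n\le b^{1-\eta}$. This raises $S$ by at most $7Lb^{1-\eta}$. By (6) and the small $b$ form of (7), it lowers $H$ to at most $H[Y_1](1+O(b^{-3}))$. The gain in $\varphi H/2$ exceeds the cost, which contradicts minimality.

Hence $G=(1+o(1))L$. Evaluating $Y$ at the maximizer of $Y_F$ gives $\xi\ge(1-o(1))L$ with probability tending to one. Therefore

$$
I(1)\ge\tfrac12\int e^x(1-q_1)^2dx\ge b^{1-o(1)} .
$$

By (15), glassy states exist and

$$
\Gamma_*=b^{1+o(1)}. \tag{21}
$$

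The two cases show that (20) is asymptotically an equality. They also show that, for all large $b$, every minimizer is either extended with $H>3b/2$ or compact with $H<b/2$. Finally, $J$ is concave in $\varphi$ with slope $H/2$, so $H$ is nonincreasing in $\varphi$. A single density $\varphi_c(b)$ therefore separates the two types, and $\partial_\varphi J$ jumps there.

### 3.6 Exchange

We use the loop representation of the Bose gas [15]. At fugacity $z$, a cycle of $k$ particles is a Brownian loop of duration $k\beta$ and weight $z^k/k$. Interactions are repulsive. In any Gibbs state, the density of such loops is therefore at most the value obtained by ignoring all other loops.

For $k\ge2$, consecutive points of a cycle are positions of different particles at the same time. They are thus at least $\sigma$ apart. The free propagator is $\Lambda^{-d}e^{-\pi r^2/\Lambda^2}$, and $\pi\sigma^2/\Lambda^2=d^2/4b$. A Chernoff bound shows that its integral over $r\ge\sigma$ is at most

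$$
w=2^{d/2}e^{-d^2/8b}.
$$

Its supremum there is at most $\Lambda^{-d}w$. The density of particles involved in exchange then obeys

$$
\rho_{\rm ex}\le\Lambda^{-d}\sum_{k\ge2}(zw)^k. \tag{22}
$$

The same expression bounds the change of $\beta P$ caused by Bose statistics, where $P$ is the pressure.

In our liquid, $\log z=\log(\rho\Lambda^d)+d(J+\varphi H/2)$, with $\log(\rho\Lambda^d)\simeq-\frac d2\log(ed/2b)$. By (7), $\log z\le2d\varphi(b+1)$. If $b$ and $\varphi$ lie between fixed powers of $\log d$, Eq. (22) gives

$$
\rho_{\rm ex}/\rho\le e^{-d^2/5b}
$$

for large $d$. Exchange is thus negligible on all the lines below.

### 3.7 Results

**The Kauzmann line.** Let $d\to\infty$ with

$$
\frac{\varphi}{\log d}\to\phi>0,\qquad \frac{b\,\log\log d}{\log d}\to\theta>0 .
$$

Then $y=\phi/\theta$ in section 3.4, and Eqs. (5) and (19) give

$$
\frac{2\Sigma_{\rm eq}}{d\log d}\to1-\phi\,e^h,\qquad h^3e^h=\frac{4\theta}\phi. \tag{23}
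$$

This limit decreases strictly with $\theta$. Quantum fluctuations therefore favor the glass throughout the scaling regime. The complexity vanishes at $h^3=4\theta$, that is, at

$$
\boxed{\ \varphi_K\simeq\log d\,\exp\Big[-\Big(\frac{4b\,\log\log d}{\log d}\Big)^{1/3}\Big]\ } \tag{24}
$$

Equivalently, at any fixed fraction $\phi<1$ of the classical Kauzmann density,

$$
T_K\simeq\frac{2\hbar^2d^2}{M\sigma^2}\,\frac{\log\log d}{\log d\;[\log(1/\phi)]^3}.
$$

The exponent in (24) is proportional to $\hbar^{2/3}$. It differs from the shift linear in $\Lambda$ found at high temperature [9], because neighbors squeeze each path far below its free size $G=b/6$.

**The onset of glassiness.** For all sufficiently large $b$, and densities up to any fixed bound, glassy states are absent for $\varphi<\varphi_c(b)$ and present for $\varphi>\varphi_c(b)$, where

$$
\boxed{\ \varphi_c(b)=\frac{1+o(1)}{4\log b}\ } \tag{25}
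$$

This proves the conjecture of [9] that every density becomes glassy on cooling. The onset is a first order transition of the liquid, at which $H$ drops from $(2+o(1))b$ to $o(b)$. The mechanism resembles the self-trapping of an electron in a hard sphere fluid [16], although here every particle is trapped by the others.

**An ideal glass at every density.** Fix any $\varphi>0$ and $\delta>0$. By (5) and (21), $\Sigma_{\rm eq}$ is positive for large $b\le(\log d)^{1-\delta}$ and negative for $b\ge(\log d)^{1+\delta}$. Hence

$$
T_K=T_0\,(\log d)^{-1+o(1)}. \tag{26}
$$

Classical hard spheres have no Kauzmann transition at these densities.

## 4 Speculations on the phase diagram at lower temperature

The transition (25) refers to homogeneous states. In terms of $x=4L\varphi$, the excess free energy density is asymptotically proportional to $x\min(x,1)$. Its convex envelope is $x^2$ for $x\le1/2$ and $x-1/4$ beyond. If demixing is allowed, the extended liquid at $\varphi\simeq1/(8\log b)$ therefore coexists with a phase that is denser by a diverging factor. Two liquid states with different path sizes have been seen in simulations of distinguishable Helium 4 [17]. We do not know whether they are related to ours.

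The remainder of this section is conjectural. The excess free energy per particle of the extended liquid is $dT_0\varphi$. This is also the two-body scattering energy of a Bose condensate, which suggests that this branch continues to $T=0$ as a superfluid.

The compact liquid has excess free energy $dT_0/(4\log b)$. It freezes at $\log b\simeq\log\log d$, so we expect a glass with ground state energy $dT_0/(4\log\log d)$ per particle.

The same construction then gives a first order transition at $T=0$, between a superfluid at $\varphi\simeq1/(8\log\log d)$ and a much denser glass. This is the heterogeneous superglass scenario proposed in [3,4].

## 5 Discussion

The estimates of sections 3.1–3.5 are mathematical statements about the functional (3). Their application to particles rests on the usual assumptions of the large dimensional replica theory [8,9]. Crystals are excluded, the virial series stops at second order, molecules are Gaussian, and imaginary time translation invariance is unbroken. We also let $\varphi$ and $b$ grow as powers of $\log d$, as is done for $\varphi$ in the classical computation of the Kauzmann point. Equation (22) does not depend on these assumptions, although the value of $z$ inserted in it does.

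Ikeda and Zamponi [18] recently allowed molecules to dissociate. For classical hard spheres, this moves the appearance of glassy states to $\varphi\simeq\frac12\log d$ and leaves the leading Kauzmann density unchanged. Our onset line (25) uses the conventional criterion of [9]. We expect (24) to survive dissociation, since the centroids behave as hard spheres in that regime, but we have not shown this. The effect of dissociation on (26) is open.

Three limitations remain:

- We have not treated the intermediate densities $1\ll\varphi\ll\log d$.
- The expansion parameter at the Kauzmann point is $1/\log\log d$, so (24) and (26) are not numerical predictions for $d=3$.
- The results that apply to Helium 4 are (1) and (2), within the small cage approximation. We have not evaluated them numerically.

## 6 Conclusions

Coupling replicas through their centroids resolves the nonlocality and kinetic energy problems raised in [4], and corrects the first quantum term of the complexity. For hard spheres in large dimension, we obtained the Kauzmann line beyond any expansion in $\hbar$, with exchange under control. We also showed that glassy states appear at every density, through a first order collapse of the paths.

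Two extensions seem worthwhile. One is to measure $\chi$, or the full centroid potential, in simulations of dense Helium 4. The other is to include long exchange cycles in (3), which would test the zero temperature picture of section 4.
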